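\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemm}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\newcommand{\Gn}{G^\natural}
\newcommand{\Gqr}{G^\natural_{\mathrm{qr}}}
\newcommand{\Tg}{\mathrm{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title[Twisted characters and commutators]
{Twisted characters and commutators\\ in congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbf G$ be a connected reductive group over a non-Archimedean local
field $F$ of any characteristic. Lemaire proved that the character of a
finitely generated admissible representation of $\mathbf G(F)$, twisted by an
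arbitrary $F$-automorphism and an arbitrary character, is locally constant on
the open dense set of quasi-regular elements. We give a short proof of this
theorem and of the stronger statement on conjugation averages that underlies
it. One commutation relation between congruence subgroups replaces
Harish-Chandra's integration along the fibres of a submersion. The only other
ingredients are the Cartan and Iwasawa decompositions and the implicit function
theorem. The proof works over every coefficient field in which the residue
characteristic of $F$ is invertible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field of arbitrary characteristic, with
residue characteristic $p$. Let $G=\mathbf G(F)$ for a connected reductive
$F$-group $\mathbf G$, and let $\theta$ be any $F$-automorphism of $\mathbf G$.
Representations are smooth, with coefficients in a field $R$ of characteristic
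different from $p$, for instance $R=\mathbb C$. We fix a homomorphism
$\omega\colon G\to R^\times$ with open kernel, and consider a representation
$(\pi,V)$ of $G$ together with a linear automorphism $A$ of $V$ such that
\[
\omega(x)\,A\,\pi(x)=\pi(\theta(x))\,A\qquad(x\in G).
\]
When $\pi$ is admissible, the distribution $f\mapsto\tr(\pi(f)A)$ is the
\emph{twisted character} of $\pi$.

\subsection{}
As in \cite{L}, we work on the twisted space $\Gn=G\theta$, on which $G$ acts on
both sides by $x(g\theta)y=xg\theta(y)\theta$. An element $\gamma=g\theta$
defines the automorphism $x\mapsto\gamma(x)=g\theta(x)g^{-1}$ of $G$, so that
$\gamma x=\gamma(x)\gamma$. We write $\Ad\gamma$ for its differential on
$\fg=\Lie G$. The operators $\Pi(g\theta)=\pi(g)A$ satisfy
\begin{equation}\label{eq:rep}
\Pi(x\gamma y)=\omega(y)\,\pi(x)\Pi(\gamma)\pi(y),
\end{equation}
and $\Pi$ is called an \emph{$\omega$-representation} of $\Gn$. For
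$\phi\in C_c^\infty(\Gn)$ put $\Pi(\phi)=\int\phi(\gamma)\Pi(\gamma)\,d\gamma$,
where $d\gamma$ is transported from a Haar measure on $G$. The twisted character
becomes $\Theta_\Pi(\phi)=\tr\Pi(\phi)$.

One calls $\gamma\in\Gn$ \emph{quasi-regular} if
\[
(1-\Ad\gamma)\fg+\Lie P=\fg
\qquad\text{for every parabolic subgroup $P$ of $G$}.
\]
These elements form a conjugation-stable set $\Gqr$. For a compact open subgroup
$K$ of $G$, put
\[
\Tg_\gamma^K=\int_K\pi(k)^{-1}\Pi(\gamma)\pi(k)\,dk .
\]
We prove the following theorem of Lemaire (the theorem and corollary of
\cite[5.8]{L}, and \cite[B.3]{L} for general $R$).

\medskip
\emph{Suppose that $\pi$ is admissible and finitely generated. For
$\gamma\in\Gqr$ the operator $\Tg^K_\gamma$ lies in $V\otimes\check V$, so has
finite rank. It is a locally constant function of $\gamma$, and its trace
represents $\Theta_\Pi$ on $\Gqr$. The set $\Gqr$ is open and dense in $\Gn$.}

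\subsection{}
For regular elements in the untwisted case, local constancy is due to Howe
\cite{Ho} for $\mathrm{GL}_n$ and to Harish-Chandra \cite{HC2} in general. Rader
and Silberger \cite{RS} allowed arbitrary $K$, and Bushnell and Henniart
\cite[Appendix]{BH} treated the quasi-regular elements of $\mathrm{GL}_n$.

Harish-Chandra's method pushes a measure forward along the submersion
$(g,u)\mapsto g^{-1}\gamma gu$ from $G\times P$. His theorem on integration along
fibres \cite[Theorem~11]{HC1} shows that the image has a locally constant
density. Lemaire follows this method, and applies that theorem a second time to
control the dependence on $\gamma$. The method is also used for disconnected
groups in \cite[\S13]{AK}, and has recently been made effective in \cite{AGKS}.

Howe's method decomposes $V$ into types, describes the characters of abelian
quotients of congruence subgroups by elements of the Lie algebra, and determines
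which of them $\gamma$ can intertwine. Korman \cite{Ko} extended it to reductive
groups by means of Moy--Prasad theory, for tame compact regular elements in
characteristic zero. Meyer and Solleveld \cite{MS} gave a third proof, for
regular elements in the untwisted case, using coefficient systems on the
building. Where local character expansions are available, local constancy can
also be read off from them \cite{Ts}.

\subsection{}
Our argument is as follows. Let $K_n$ be the congruence subgroups of $G$, let
$e_n$ be the projector onto $V^{K_n}$, and take $K=K_{c+1}$. Modulo $K_{n+1}$,
the group $K_{n-c}$ is central in $K$. Hence the relation
$\gamma x=\gamma(x)\gamma$ survives averaging over $K$, provided that $x$ and
$\gamma(x)$ lie in $K_{n-c}$. This makes $\Tg_\gamma^Ke_{n+1}$ invariant under the
commutator $x\gamma(x)^{-1}$. By quasi-regularity, every element of $K_n$ is such
a commutator times a small element of any prescribed minimal parabolic subgroup.
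Finally, $V$ is spanned by vectors which are fixed by the small elements of some
minimal parabolic subgroup. So $\Tg_\gamma^Ke_{n+1}=\Tg_\gamma^Ke_n$ for all large
$n$, and the theorem follows.

Two ingredients come from \cite{HC2}: the transversality condition, and the use
of the Cartan decomposition in \ref{ss:span}. The idea of playing $\gamma$
against a deep congruence layer is Howe's. The contribution of this note is to
join them through the identity \eqref{eq:key} below. Of integration along
fibres, only its first step, the implicit function theorem, is then needed: no
Jacobian or push-forward measure occurs. Nor do we need types, Fourier analysis
or the nilpotent cone.

\subsection{}
Section~\ref{s:cong} contains two lemmas on congruence subgroups, and
Section~\ref{s:char} proves the theorem. Section~\ref{s:dense} is independent of
Section~\ref{s:char}. It shows that regular elements are quasi-regular, which
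gives the density of $\Gqr$. No result of \cite{L} is used. The formulas for
parabolic induction and Jacquet restriction in \cite{L} are separate theorems,
which we do not reprove.

\subsection{}
We write $\fo$ for the ring of integers of $F$ and $\varpi$ for a uniformizer. We
average only over compact groups whose pro-order is invertible in $R$, always
with total mass $1$. This is no restriction in characteristic zero, and it allows
all pro-$p$ groups. Applied to a given vector, each average is a finite sum.

\section{Congruence subgroups}\label{s:cong}

In this section we fix a minimal parabolic subgroup $P_\circ$ of $G$, a maximal
split torus $S_\circ\subset P_\circ$, and a special maximal compact subgroup
$K_\circ$ attached to the apartment of $S_\circ$.

\subsection{Reminders}\label{ss:rem}
A cocharacter $\lambda$ of $S_\circ$ is \emph{dominant} if
$\langle\alpha,\lambda\rangle\geq0$ for all roots $\alpha$ of $S_\circ$ in
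$P_\circ$. We use the Iwasawa and Cartan decompositions \cite[4.4.3]{BT} in the
following form, which takes into account that $Z_G(S_\circ)/S_\circ$ is compact.
\begin{itemize}
\item[(I)] The minimal parabolic subgroups of $G$ are the groups
$kP_\circ k^{-1}$ with $k\in K_\circ$.
\item[(C)] There is a compact set $\Omega\subset G$ such that $G$ is the union of
the sets $K_\circ\lambda(\varpi)^{-1}\Omega$ with $\lambda$ dominant.
\end{itemize}
By (I), $\gamma$ is quasi-regular if and only if
$(1-\Ad(k^{-1}\gamma k))\fg+\Lie P_\circ=\fg$ for all $k\in K_\circ$. This is an
open condition on $(\gamma,k)$ and $K_\circ$ is compact, so \emph{$\Gqr$ is open}.

Choose a closed $F$-embedding $\mathbf G\subset\mathrm{GL}_N$. The compact group
$K_\circ$ stabilizes a lattice, so we may assume that
$K_\circ\subset\mathrm{GL}_N(\fo)$. For $n\geq1$ put
\[
K_n=G\cap\bigl(1+\varpi^nM_N(\fo)\bigr).
\]
These open pro-$p$ subgroups form a basis of neighbourhoods of $1$, and are
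normalized by $K_\circ$ and by $K_1$. If $x\in K_a$ and $y\in K_b$, then
$xy\equiv yx$ modulo $\varpi^{a+b}$. Hence
\begin{equation}\label{eq:comm}
[K_a,K_b]\subset K_{a+b}.
\end{equation}

\subsection{A spanning set of vectors}\label{ss:span}

\begin{lemm}
Let $(\pi,V)$ be a finitely generated representation of $G$. There is an integer
$m\geq1$ such that $V=\sum_PV^{P\cap K_m}$, where $P$ runs over the minimal
parabolic subgroups of $G$.
\end{lemm}

\begin{proof}
The $\Omega$-translates of a finite generating set form a finite set $E$, which
is fixed by some $K_l$. By (C), $V$ is spanned by the vectors
$\pi(k\lambda(\varpi)^{-1})v$ with $k\in K_\circ$, $\lambda$ dominant and
$v\in E$.

Decompose $M_N(F)$ into weight spaces for conjugation by $S_\circ$. Choose
$d\geq0$ such that each of the finitely many projections maps $M_N(\fo)$ into
$\varpi^{-d}M_N(\fo)$, and put $m=l+d$. For $u\in P_\circ$ and $\lambda$ dominant,
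$\lambda(t)u\lambda(t)^{-1}$ has a limit as $t\to0$. So conjugation by
$\lambda(\varpi)$ multiplies each weight component of $u-1$ by an element of
$\fo$. Therefore
\[
\lambda(\varpi)\,(P_\circ\cap K_m)\,\lambda(\varpi)^{-1}\subset K_l ,
\]
and $\pi(k\lambda(\varpi)^{-1})v$ is fixed by $kP_\circ k^{-1}\cap K_m$.
\end{proof}

\subsection{Twisted commutators}\label{ss:comm}
We recall the implicit function theorem, which holds in every characteristic
\cite[Part~II, Ch.~II--III]{Se}. Let $f(\xi,s)$ be an analytic map of
$F$-analytic manifolds whose differential in $s$ is bijective at $(\xi_0,s_0)$.
Then for $(\xi,y)$ near $(\xi_0,f(\xi_0,s_0))$, the equation $f(\xi,s)=y$ has a
unique solution $s$ near $s_0$, and this solution is analytic in $(\xi,y)$.

\begin{lemm}
Let $C\subset\Gqr$ be compact. Every sufficiently large integer $c$ has the
following property. For all $\gamma\in C$, all minimal parabolic subgroups $P$
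and all $n>2c$, each $y\in K_n$ can be written
\[
y=x\,\gamma(x)^{-1}u\qquad\text{with }x,\gamma(x)\in K_{n-c}
\text{ and }u\in P\cap K_{n-c}.
\]
\end{lemm}

\begin{proof}
Enlarging $C$, we may assume that it is stable under conjugation by $K_\circ$.
Since $K_\circ$ normalizes every $K_n$, (I) reduces us to $P=P_\circ$. The
property only becomes weaker as $c$ grows. By compactness, it is therefore enough
to find one $c$ that works for all $\gamma$ near a given $\gamma_0\in C$.

The differential at $(1,1)$ of the map $(x,u)\mapsto x\gamma_0(x)^{-1}u$ from
$G\times P_\circ$ to $G$ is $(X,Y)\mapsto(1-\Ad\gamma_0)X+Y$. It is surjective
because $\gamma_0$ is quasi-regular. Choose a submanifold $\Sigma$ of
$G\times P_\circ$ through $(1,1)$ on whose tangent space it is bijective. For
$(\gamma,y)$ near $(\gamma_0,1)$, the equation $y=x\gamma(x)^{-1}u$ then has a
unique solution $(x,u)\in\Sigma$ near $(1,1)$, analytic in $(\gamma,y)$. By
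uniqueness, this solution is $(1,1)$ whenever $y=1$.

Thus the entries of the matrices $x-1$, $\gamma(x)-1$ and $u-1$ are analytic
functions of $(\gamma,y)$ which vanish for $y=1$. As $G$ is a submanifold of
$M_N(F)$, suitable entries of $y-1$ serve as coordinates on $G$ at $1$. Every
term in the power series of our functions is divisible by one of these
coordinates. So on a smaller neighbourhood of $(\gamma_0,1)$ the functions are
bounded by $|\varpi|^{-c}\max_{i,j}|(y-1)_{ij}|$ for some $c$. Increase $c$ until
this bound applies to all $y\in K_{2c+1}$.
\end{proof}

\section{Twisted characters}\label{s:char}

In this section $(\Pi,V)$ is an $\omega$-representation of $\Gn$ whose underlying
representation $\pi$ is finitely generated. We write $e_n=\int_{K_n}\pi(k)\,dk$.
Admissibility is needed only in \ref{ss:trace}.

\subsection{Passing from $K_{n+1}$ to $K_n$}\label{ss:step}
The $K$-average $\int_K\pi(k)^{-1}L\pi(k)\,dk$ of any operator $L$ on $V$
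commutes with $\pi(K)$. Moreover, left or right factors of $L$ which commute with
$\pi(K)$ can be taken out of the average.

Fix a compact set $C\subset\Gqr$. Take $m$ as in the lemma of \ref{ss:span}, and
$c$ as in the lemma of \ref{ss:comm}, large enough that $\omega$ is trivial on
$K_{c+1}$. Put
\[
H=K_{c+1},\qquad r=c+\max(m,c+1).
\]

\begin{prop}
For all $\gamma\in C$ we have $\Tg_\gamma^H=\Tg_\gamma^He_r=e_r\Tg_\gamma^H$.
\end{prop}

\begin{proof}
Write $\Tg=\Tg^H_\gamma$. Fix $n\geq r$, so that $K_{n-c}\subset H\cap K_m$ and
$n>2c$, and put $e=e_{n+1}$. By \eqref{eq:comm}, $[H,K_{n-c}]\subset K_{n+1}$.
Hence $e\pi(z)=\pi(z)e$ commutes with $\pi(H)$ for every $z\in K_{n-c}$.

Suppose that $x$ and $\gamma(x)$ lie in $K_{n-c}$. Since $\omega(x)=1$, formula
\eqref{eq:rep} gives $\pi(\gamma(x))\Pi(\gamma)=\Pi(\gamma)\pi(x)$. Multiply by
$e$ on both sides and take $H$-averages. The outer factors come out, and we get
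\[
e\pi(\gamma(x))\cdot\Tg\cdot e=e\cdot\Tg\cdot e\pi(x).
\]
As $\Tg$ commutes with $\pi(H)$, this reads $\Tg e\pi(\gamma(x))=\Tg e\pi(x)$,
that is,
\begin{equation}\label{eq:key}
\Tg e\,\pi\bigl(x\gamma(x)^{-1}\bigr)=\Tg e .
\end{equation}

Now let $y\in K_n$, and let $v\in V^{P\cap K_m}$ for a minimal parabolic subgroup
$P$. Write $y=x\gamma(x)^{-1}u$ as in the lemma of \ref{ss:comm}. Then $u$ fixes
$v$, so \eqref{eq:key} gives $\Tg e\pi(y)v=\Tg ev$. Such vectors span $V$, whence
$\Tg e\pi(y)=\Tg e$. Averaging over $y\in K_n$, we obtain
\[
\Tg e_n=\Tg e_{n+1}\qquad(n\geq r).
\]
Every vector is fixed by $e_n$ for large $n$, so $\Tg=\Tg e_r$. Finally, $\Tg$
commutes with $e_r$ because $K_r\subset H$.
\end{proof}

\subsection{The operators $\Tg^K_\gamma$}\label{ss:T}

\begin{theo}
Let $K$ be a compact open subgroup of $G$ whose pro-order is invertible in $R$.
\begin{enumerate}
\item For every compact $C\subset\Gqr$ there is an $n$ such that
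$\Tg^K_\gamma=e_n\Tg^K_\gamma e_n$ for all $\gamma\in C$.
\item The map $\gamma\mapsto\Tg^K_\gamma$ is locally constant on $\Gqr$.
\end{enumerate}
\end{theo}

\begin{proof}
Apply \ref{ss:step} to $C$, with $c$ so large that $H\subset K$. If
$k_1,\dots,k_s$ represent $H\backslash K$, then
\begin{equation}\label{eq:KH}
\Tg^K_\gamma=\frac1s\sum_{i=1}^s\pi(k_i)^{-1}\,\Tg^H_\gamma\,\pi(k_i).
\end{equation}
By the proposition, (1) holds as soon as $K_n\subset k_i^{-1}K_rk_i$ for all $i$.

For (2), let $C$ be a compact neighbourhood of $\gamma$ in the open set $\Gqr$.
Let $y\in K_r$ be such that $\gamma y\in C$. Then
$\Pi(\gamma y)e_r=\Pi(\gamma)e_r$, and $e_r$ commutes with $\pi(H)$. Taking
$H$-averages gives $\Tg^H_{\gamma y}e_r=\Tg^H_\gamma e_r$. By the proposition
$\Tg^H_{\gamma y}=\Tg^H_\gamma$, and \eqref{eq:KH} gives
$\Tg^K_{\gamma y}=\Tg^K_\gamma$.
\end{proof}

\subsection{The character}\label{ss:trace}

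\begin{coro}
Suppose in addition that $\pi$ is admissible. For $\gamma\in\Gqr$, the operator
$\Tg^K_\gamma$ lies in $V\otimes\check V$. The function
$\gamma\mapsto\tr\Tg^K_\gamma$ is locally constant on $\Gqr$, and
\[
\Theta_\Pi(\phi)=\int_{\Gqr}\phi(\gamma)\,\tr\Tg^K_\gamma\,d\gamma
\qquad\bigl(\phi\in C_c^\infty(\Gqr)\bigr).
\]
\end{coro}

\begin{proof}
The spaces $V^{K_n}$ have finite dimension, so the first two assertions follow
from the theorem. Let $C$ be the support of $\phi$, and take $H\subset K$ and $r$
as above. For $\gamma\in C$ and $n\geq r$, the operator
$\Tg^H_\gamma=e_n\Tg^H_\gamma e_n$ is the $H$-average of $e_n\Pi(\gamma)e_n$, and
$H$ acts on $V^{K_n}$ through a finite quotient. Together with \eqref{eq:KH},
this gives
\begin{equation}\label{eq:value}
\tr\Tg^K_\gamma=\tr\Tg^H_\gamma=\tr\bigl(e_n\Pi(\gamma)e_n\bigr).
\end{equation}
Choose $n\geq r$ so that $\phi$ is left $K_n$-invariant. Then
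$\Pi(\phi)=e_n\Pi(\phi)$, so
\[
\Theta_\Pi(\phi)=\tr\bigl(e_n\Pi(\phi)e_n\bigr)
=\int\phi(\gamma)\tr\bigl(e_n\Pi(\gamma)e_n\bigr)\,d\gamma ,
\]
and \eqref{eq:value} concludes the proof.
\end{proof}

\subsection{Comments}
In classical terms, \eqref{eq:value} says that the value of the twisted character
at $g$, for $g\theta\in C$, is the trace of $e_n\pi(g)A$ on $V^{K_n}$ for any
$n\geq r$. This value is constant on each set $C\cap\gamma K_r$.

\begin{rema}
In $r=c+\max(m,c+1)$, the integer $m$ depends only on $\pi$, while $c$ depends
only on $C$ and $\omega$. This has the same shape as Korman's bound \cite{Ko},
with $m$ in the role of the depth of $\pi$ and $c$ in that of the singular depth
of $\gamma$. We make no attempt to compute $c$.\hfill$\blacksquare$
\end{rema}

\section{Regular and quasi-regular elements}\label{s:dense}

In this section $\mathbf G^\natural=\mathbf G\theta$ is the twisted space over an
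algebraic closure of $F$.

\subsection{Reminders}
An element $\gamma$ of $\mathbf G^\natural$ is \emph{regular} if the multiplicity
of $1$ in the characteristic polynomial of $\Ad\gamma$ is as small as possible on
$\mathbf G^\natural$. The regular elements form a nonempty Zariski open subset of
a smooth irreducible variety. So those lying in $\Gn$ are dense in $\Gn$ for the
topology defined by $F$.

We need two classical facts. Every automorphism of $\mathbf G$ stabilizes a Borel
subgroup \cite[7.2]{St}. A connected solvable group acting on a nonempty complete
variety has a fixed point \cite[10.4]{Bor}.

\subsection{Density}
The next statement is in \cite[5.4]{L}; see also \cite[\S13]{AK}. The proof below
avoids the structure theory of quasi-semisimple automorphisms.

\begin{prop}
Every regular element of $\Gn$ is quasi-regular. In particular $\Gqr$ is dense
in $\Gn$.
\end{prop}

\begin{proof}
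We work over the algebraic closure. Let $\mathcal Z$ be the set of
$\gamma\in\mathbf G^\natural$ such that $(1-\Ad\gamma)\fg+\Lie\mathbf B'\neq\fg$
for some Borel subgroup $\mathbf B'$. It is stable under conjugation, and Zariski
closed because the flag variety is complete. Every parabolic subgroup contains a
Borel subgroup, so it suffices to show that $\mathcal Z$ contains no regular
element.

Suppose that $\gamma\in\mathcal Z$ is regular. It stabilizes a Borel subgroup
$\mathbf B=\mathbf T\mathbf U$. The maximal tori of $\mathbf B$ are conjugate
under $\mathbf U$, so $\gamma=u\gamma_0$, where $u\in\mathbf U$ and $\gamma_0$
stabilizes $\mathbf B$ and $\mathbf T$. The sum $\lambda$ of the positive coroots
is fixed by $\gamma_0$. Hence
$\lambda(t)\gamma\lambda(t)^{-1}=\lambda(t)u\lambda(t)^{-1}\gamma_0$ tends to
$\gamma_0$ as $t\to0$. It follows that $\gamma_0\in\mathcal Z$, and that
$\Ad\gamma_0$ and $\Ad\gamma$ have the same characteristic polynomial. So
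$\gamma_0$ is regular.

Let $\fg=\bigoplus_j\fg_j$ be the weight decomposition for $\lambda$. Then
$\fg_0=\Lie\mathbf T$, and $\mathfrak n=\bigoplus_{j\neq0}\fg_j$ is
$\mathbf T$-stable. The element $\lambda(t)\gamma_0$ acts on $\fg_j$ by
$t^j\Ad\gamma_0$. Its action on $\fg_0$ is independent of $t$, and for all but
finitely many $t$ it has no eigenvalue $1$ on $\mathfrak n$. By regularity,
$\Ad\gamma_0$ has no eigenvalue $1$ on $\mathfrak n$ either. Thus
$\mathfrak n\subset(1-\Ad\gamma_0)\fg$.

The Borel subgroups $\mathbf B'$ with $\mathfrak n+\Lie\mathbf B'\neq\fg$ form a
closed $\mathbf T$-stable subset of the flag variety, which is nonempty because
$\gamma_0\in\mathcal Z$. By the fixed point theorem, one of them is normalized by
$\mathbf T$, and hence contains $\mathbf T$. But then
$\mathfrak n+\Lie\mathbf B'\supset\mathfrak n+\fg_0=\fg$, a contradiction.
\end{proof}

\end{document}
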